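# Identifying Ryu–Takayanagi Surfaces in $\mathrm{AdS}_3/\mathrm{CFT}_2$ in Polynomial Time for Any Bulk Topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a deterministic algorithm that identifies the Ryu–Takayanagi surface of $n$ boundary intervals, up to an error $\epsilon$ in length, on an orientable slice with $q$ independent cycles. It uses a number of geodesic computations that is polynomial in $n$, $q$ and $\log(1/\epsilon)$. The algorithm also finds covariant extremal surfaces in pure three-dimensional gravity, where its total running time is polynomial in the input size and $\log(1/\epsilon)$.

## 1 Introduction

In a holographic theory, the entanglement entropy of a boundary region $A$ is given by the Ryu–Takayanagi (RT) formula [1],

$$S(A)=\frac{\mathrm{area}(\tilde A)}{4G_N},$$

where $\tilde A$ is the smallest bulk surface homologous to $A$. In a time-dependent state one uses the smallest extremal surface, the Hubeny–Rangamani–Takayanagi (HRT) surface [2]. In three bulk dimensions $\tilde A$ is a union of geodesics. The length of any one geodesic is often easy to find, and in pure gravity it follows from a product of $2\times2$ matrices [3]. The difficulty is to choose the right geodesics.

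Bao and Chatwin-Davies [4] showed that this choice can be made in $O(n^{12})$ steps for $n$ intervals on a simply-connected slice. That case is a matching problem whose costs obey the quadrangle inequality, so the algorithm of Buss and Yianilos [5] solves it in $O(n\log n)$ steps. For a slice with $q$ holes, however, the estimate in [4] is that up to $2^qn^2+2^q-1$ geodesics must be drawn. Can the exponential dependence on topology be avoided?

Calculations in wormhole geometries have proceeded by listing the competing phases for small $q$ [3, 6]. The minimum-cut algorithms of [7] for graphs on surfaces search through homotopy or homology classes, at a cost of $q^{O(q)}$ or $2^{O(q)}$. One can instead mesh the slice and run a general max-flow algorithm. The size of the mesh then grows as a power of the inverse error $1/\epsilon$, and a slice containing $\tilde A$ must be known in advance. To our knowledge, no earlier method is polynomial in both $q$ and $\log(1/\epsilon)$.

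We give such a method, with two consequences.

- On a static slice with an arbitrary metric and any orientable topology, $\mathrm{poly}(n,q,\log(1/\epsilon))$ geodesic computations identify the RT surface to accuracy $\epsilon$ (theorem 10).
- In pure gravity, including rotating and time-dependent wormholes of any genus, the HRT surface can be found to accuracy $\epsilon$ with a number of bit operations polynomial in the input size and $\log(1/\epsilon)$ (theorem 11).

The output is the exact minimal surface whenever $\epsilon$ is smaller than the gap to the next phase.

The algorithm solves a linear program that is a finite-dimensional form of the bit thread program of Freedman and Headrick [8]. Optimizing over the homology class of a flow with the ellipsoid method is an idea of Chambers, Erickson and Nayyeri [9], who applied it to graphs. In the continuum there is one constraint for every homotopy class of curves, and no finite graph in which to search for a violated one. Our main step is to show that only polynomially many classes need to be examined at a time. The proof is a two-sided version of the "one angle, one split" argument of Chen and Han [10], and uses only the quadrangle inequality. A related count for shortest paths on convex polyhedra is due to Mount [11].

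Section 2 describes the algorithm and section 3 analyzes its complexity. Section 4 applies it to static slices and to pure gravity, and section 5 concludes. The properties of geodesic length that we use are verified in appendix A.

## 2 An algorithm for minimal surfaces in any topology

Let $X$ be a compact, connected, oriented surface with boundary, and put $q=1-\chi(X)$. Each hole contributes one to $q$ and each handle contributes two. Let $A\subset\partial X$ consist of $n$ disjoint closed intervals and any number of whole boundary circles. If $X$ is a disk, we take $n\ge2$.

Let $V$ consist of the $2n$ endpoints, together with one point on each circle that has no endpoint. Fix a triangulation $T$ of $X$ with vertex set $V$. It has $N=2|V|+3q-3=O(n+q)$ edges.

Give $v\in V$ the colour $c(v)=1$ if the boundary edge ending at $v$ lies in $A$, and $c(v)=0$ otherwise. The boundary edge starting at $v$ has ends of different colours exactly when $v$ is an endpoint of $A$. We call such an edge *terminal*, and we draw an arc anchored at $v$ as ending on it.

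A *curve* is an oriented non-contractible closed curve, or an oriented arc between terminal edges, taken up to homotopy. It need not be simple. Each curve crosses a unique non-backtracking sequence of edges. Orient each edge $e$, say from $u$ to $v$, and define three quantities:

- $b_e=c(u)-c(v)$;
- $w_e(\gamma)$, the number of times that $\gamma$ crosses $e$, including its ends;
- $a_e(\gamma)$, the signed number of crossings, counted positively when $u$ is on the left of $\gamma$.

We only allow arcs that cross each of their terminal edges with the sign of $b_e$. A *multicurve* is a finite multiset of curves. Lengths and the vectors $a,w$ extend to multicurves by addition, and we write $|w|=\sum_ew_e$.

**Definition 1.** A *candidate* is a system of disjoint simple curves, with exactly one end on each terminal edge, that bounds on its left a region containing precisely the vertices of colour 1. An *RT surface* is a candidate of least length $\ell_*$.

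Every candidate has $a=b$. It is determined by its vector $w$, since there is only one way to join the crossing points inside each triangle by disjoint segments between different sides.

The universal cover $\tilde X$ consists of triangles glued in the pattern of a tree, and its vertices are cyclically ordered. The length of an arc is a function $\ell(p,p')$ of the two lifted vertices at which it is anchored. Call a double point of a multicurve *essential* if the two lifts through it have four distinct, linked ends. To *smooth* a double point is to reconnect its two strands in the way that respects their orientations.

**Definition 2.** A length function $\ell$ is *admissible* if the following hold.

(H1) The function $\ell(p,p')$ is symmetric, invariant under deck transformations, and zero for $p=p'$. For vertices $p_1,p_2,p_3,p_4$ in cyclic order, with coincidences allowed,

$$\ell(p_1,p_3)+\ell(p_2,p_4)\ge\ell(p_1,p_2)+\ell(p_3,p_4).$$

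(H2) A closed curve with deck transformation $g$ has length $\lim_{j\to\infty}\ell(p,g^jp')/j$, for any $p,p'$.

(H3) Smoothing an essential double point does not increase length.

Condition (H1) is the quadrangle inequality, which is strong subadditivity in the universal cover. It implies the triangle inequality and $\ell\ge0$. The role of (H2) and (H3) follows Martínez-Granado and Thurston [12]. Appendix A shows that geodesic lengths are admissible, and that each $w_e$ also satisfies (H3).

Suppose that we know an integer $K\ge1$ such that some RT surface has $|w|\le K$. Section 4 provides polynomial values of $K$. Let $\mathcal C$ be the set of curves with $|w|\le2K$.

To recover a surface from its length, we will add small penalties for crossing edges. Fix $0<\tau\le\frac12$, and for $\theta\in[\tau,2\tau]^N$ define

$$\ell_\theta=\ell+\theta\cdot w,\qquad W(\theta)=\min_{\text{candidates }\gamma}\ell_\theta(\gamma).$$

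A minimizer $\gamma$ obeys $\ell(\gamma)+\tau|w(\gamma)|\le W(\theta)\le\ell_*+2\tau K$. Therefore

$$|w(\gamma)|\le2K,\qquad \ell(\gamma)\le\ell_*+2\tau K. \tag{2.1}$$

**Proposition 3.** *For admissible $\ell$,*

$$W(\theta)=\max\{\,b\cdot y\;:\;y\in\mathbb R^N,\ a(\gamma)\cdot y\le\ell_\theta(\gamma)\text{ for all }\gamma\in\mathcal C\,\}. \tag{2.2}$$

One can read $a(\gamma)\cdot y$ as the flux of bit threads through $\gamma$.

**Proof:** By (2.1), the components of a minimizer belong to $\mathcal C$. Adding their constraints gives $b\cdot y\le W(\theta)$ for every feasible $y$.

By linear programming duality, the maximum equals the least value of $\sum x_\gamma\ell_\theta(\gamma)$ over $x\ge0$ with $\sum x_\gamma a(\gamma)=b$. These constraints have integer coefficients, so some optimal $x$ is rational. Clearing its denominator $m$ gives a multicurve with $a=mb$ whose cost is $m$ times the maximum.

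Replace each $j$-fold closed curve by $j$ copies of the primitive one. By (H2), this changes none of $\ell$, $w$, $a$. Draw the components as geodesics of an auxiliary hyperbolic metric, pushed slightly apart. Every double point is then essential, and their number is the number of linked pairs of lifts modulo deck transformations. Each linked pair forces a double point in any drawing, so smoothing one double point lowers this number. Smoothing preserves $a$ and does not increase $\ell_\theta$. Repeating these steps, we reach a system of disjoint simple curves.

Since $a=mb$, there is an integer function $h$ on the complement of this system that equals $mc(v)$ at each vertex and rises by one across each curve from right to left. Each terminal edge is crossed $m$ times, always in the same direction. The boundaries of the regions $\{h\ge j\}$, for $j=1,\dots,m$, are therefore candidates, and no curve is used twice. The total cost is thus at least $mW(\theta)$. $\square$

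The program (2.2) has $N$ variables and exponentially many constraints. To solve it, we must be able to find the most violated one.

A *gate* is an edge together with a direction of crossing, so there are $2N$ gates. Give each gate $d$ a real weight $\omega(d)$, and let $\omega(\gamma)$ be the total weight of the gates crossed by $\gamma$. The choice $\omega(d)=\theta_e\mp y_e$ gives $\ell+\omega=\ell_\theta-a\cdot y$. Our task is therefore to minimize $\ell+\omega$ over $\mathcal C$.

A *corridor* of length $k$ is a sequence of gates $C=(d_0,\dots,d_k)$ in which $d_{i-1}$ enters a triangle and $d_i$ leaves it through another side. Fix a lift of every gate $d$. Let $\mathcal P(d)$ be the set of lifted vertices behind it and $\mathcal F(d)$ the set of those ahead of it. Both sets include the two ends of $d$, and both are ordered from its left end to its right end.

If we lift $C$ starting from the fixed lift of $d_0$, it finishes at a translate, by some $g_C$, of the fixed lift of $d_k$. Define

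$$\Phi_C(p,f)=\ell(p,g_Cf)+\omega(C),\qquad \omega(C)=\sum_{i=1}^k\omega(d_i),$$

for $p\in\mathcal P(d_0)$ and $f\in\mathcal F(d_k)$. The four *corners* are the pairs $(p,f)$ in which $p$ is an end of $d_0$ and $f$ is an end of $d_k$. For a concatenation $CC'$,

$$\Phi_{CC'}(p,f)=\Phi_C(p,g_{C'}f)+\omega(C')=\Phi_{C'}(g_C^{-1}p,f)+\omega(C). \tag{2.3}$$

Call two distinct corridors *rivals* if they have the same length, the same first gate and the same last gate.

**Proposition 4.** *Assume (H1), and let $C,C'$ be rivals. Then $\Phi_C-\Phi_{C'}$ is monotone in $p$, in a direction that does not depend on $f$. It is also monotone in $f$, in a direction that does not depend on $p$. In particular, its extreme values occur at corners.*

**Proof:** Lift both corridors from the same first gate. They end at different edges of equal depth in the tree of triangles. The intervals $g_C\mathcal F(d_k)$ and $g_{C'}\mathcal F(d_k)$ therefore share at most an endpoint. Say that the first lies to the left. For $p\le p'$ and any $f$, the vertices $p,\ g_Cf,\ g_{C'}f,\ p'$ are in cyclic order, so (H1) gives

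$$\ell(p,g_Cf)-\ell(p,g_{C'}f)\le\ell(p',g_Cf)-\ell(p',g_{C'}f).$$

This proves the first claim. Reversing the corridors proves the second. $\square$

**Definition 5.** A rival $C'$ *beats* $C$ at $(p,f)$ if $\Phi_{C'}(p,f)<\Phi_C(p,f)$, or if these values are equal and $C'$ comes first in lexicographic order. It *dominates* $C$ if it beats $C$ at every $(p,f)$.

By proposition 4, domination can be tested at the four corners. It is transitive, and by (2.3) it persists when the same gate is attached to both rivals. Every corridor is thus either undominated or dominated by an undominated one, and every prefix of an undominated corridor is undominated. By induction on $k$, the following procedure lists exactly the undominated corridors.

```
List[0] = all gates
for k from 0 to 2K-1
   List[k+1] = all forward extensions by one gate of members of List[k]
   evaluate the four corner values of each member of List[k+1]
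   delete each member that is dominated by another member
end for
```

An arc is a corridor between terminal gates, and a closed curve is a corridor with $d_0=d_k$. The next proposition shows that the lists contain a minimizer of $\ell+\omega$ over $\mathcal C$.

**Proposition 6.** *Let $\ell$ be admissible. Suppose that $C$ represents a curve $\gamma\in\mathcal C$, and that a rival $C'$ has $\Phi_{C'}\le\Phi_C+\eta$ at the four corners. Then $C'$ represents a curve $\gamma'\in\mathcal C$ with $(\ell+\omega)(\gamma')\le(\ell+\omega)(\gamma)+\eta$.*

**Proof:** For an arc, $\ell+\omega$ is $\omega(d_0)$ plus the value of $\Phi$ at a corner, and the corner is the same for both rivals.

For a closed curve, proposition 4 gives $\Phi_{C'}\le\Phi_C+\eta$ everywhere. Using (2.3), replace the factors of the $j$-fold concatenation $C^j$ by $C'$ one at a time. This gives $\Phi_{C'^j}\le\Phi_{C^j}+j\eta$. Divide by $j$ and apply (H2). $\square$

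## 3 Complexity analysis

We now state the computational problem, treating the evaluation of a single length as a subroutine.

**Problem 7.** *The input consists of*

*i. the triangulation $T$ and the colours $c$;*

*ii. an oracle that evaluates an admissible $\ell$, to a requested number of bits, on a closed curve or a pair of lifted vertices specified by a crossing sequence;*

*iii. a bound $D\ge1$ on the lengths of the edges, a bound $K$ as in section 2, and a tolerance $0<\epsilon\le1$.*

*Find a candidate of length at most $\ell_*+\epsilon$.*

**Theorem 8.** *Problem 7 can be solved deterministically in time polynomial in $N$, $K$ and $\log(D/\epsilon)$. The number of oracle calls, their sizes and their precision obey a bound of the same form.*

The rest of this section proves the theorem. Throughout, $\tau=\epsilon/2K$.

### Number of undominated corridors

**Proposition 9.** *Assume (H1). For any weights $\omega$, the number $U_k$ of undominated corridors of length $k$ is at most $2N^2(k^2+1)$.*

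**Proof:** We first count with one end held fixed. Fix a last gate $d'$ and a vertex $f\in\mathcal F(d')$. Call a corridor ending at $d'$ *$f$-undominated* if no single rival beats it at $(p,f)$ for every $p$. Let $u_k$ count such corridors of length $k$, with any first gate. By (2.3), deleting the first gate of an $f$-undominated corridor leaves an $f$-undominated corridor.

A corridor $C$ with first gate $d$ has at most two backward extensions. If it has any, let $v$ be the third vertex of the triangle behind $d$. This vertex divides $\mathcal P(d)$ into two closed halves, and the two extensions correspond to these halves.

Suppose that a rival beats $C$ at $(v,f)$. By proposition 4, it beats $C$ on the whole of one half, so the corresponding extension of $C$ is not $f$-undominated. Both extensions can therefore survive only if $C$ beats all of its rivals at $(v,f)$. For each $d$, at most one corridor does so. Hence $u_{k+1}\le u_k+2N$. Since $u_0=1$,

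$$u_k\le1+2Nk.$$

Now let both ends vary. Let $C$ be undominated with last gate $d'$, and let $v'$ be the third vertex of the triangle ahead of $d'$, if there is one. The two forward extensions of $C$ correspond to the halves of $\mathcal F(d')$ on either side of $v'$.

Suppose that a rival beats $C$ at $(p,v')$ for every $p$. The direction of monotonicity in $f$ does not depend on $p$. The rival therefore beats $C$ on one and the same half for every $p$, and that extension is dominated. Both extensions can thus survive only if $C$ is $v'$-undominated.

For each $d'$ there are at most $1+2Nk$ such corridors. Consequently

$$U_{k+1}\le U_k+2N(1+2Nk).$$

With $U_0=2N$, this gives $U_k\le2N(k+1)+2N^2k(k-1)\le2N^2(k^2+1)$. $\square$

The procedure of section 2 therefore evaluates $O(N^2K^3)$ lengths and makes polynomially many comparisons.

### Working at finite precision

Rounding could spoil (H1), on which proposition 9 depends. We prevent this by adding a small multiple of a function that satisfies (H1) with room to spare.

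Glue ideal hyperbolic triangles according to $T$ with zero shear, and choose horocycles that have length $1/4N$ in every corner of every triangle. Let $\mu=2\log\lambda$ be the distance between the horocycles at two distinct lifted vertices, and put $\mu(p,p)=0$. Every edge has $\mu=2\log4N$. The total horocycle length at a vertex is at most $\frac12$, so (A.1) gives $\lambda_{jk}\le\frac12\lambda_{ij}\lambda_{ik}$ for distinct vertices.

For four distinct vertices, (A.1) shows that the slack of $\mu$ in (H1) is

$$2\log\Big(1+\frac{\lambda_{14}\lambda_{23}}{\lambda_{12}\lambda_{34}}\Big).$$

By the triangle inequalities, the fraction is at least $\lambda^{-2}$, where $\lambda$ is any one of $\lambda_{12},\lambda_{34},\lambda_{13},\lambda_{24}$. The slack is thus at least $e^{-\mu}$ for each of the four terms $\mu$ in (H1). If some vertices coincide, then either the two sides of (H1) are identical or the slack exceeds 1.

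For $\rho>0$, let $\hat\ell(p,p')$ be a dyadic rational within $\frac14\rho e^{-\mu(p,p')}$ of $\ell+\rho\mu$. We use one stored value for each unoriented arc and put $\hat\ell(p,p)=0$. The four rounding errors sum to at most $\rho$ times the slack, so $\hat\ell$ satisfies (H1) exactly.

At the corners of a corridor of length at most $2K$, we have $\mu=O(K\log N)$. Given $\eta>0$, we can therefore arrange that $|\hat\ell-\ell|\le\eta/4$ at all such corners, using $O(K\log N+\log(1/\eta))$ bits of precision.

Run the procedure with $\hat\ell$. Propositions 4 and 9 still apply, and every corridor is either listed or has a listed rival whose true corner values exceed its own by at most $\eta/2$. Evaluate $\ell+\omega$ to accuracy $\eta/2$ on every listed curve in $\mathcal C$, and keep the smallest value $r$ together with its curve $\gamma$. By proposition 6,

$$|r-(\ell+\omega)(\gamma)|\le\eta,\qquad r\le\min_{\mathcal C}(\ell+\omega)+\eta. \tag{3.1}$$

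### Solving the linear program

Each row $a(\gamma)$ of (2.2) is an integer vector of $1$-norm at most $2K$. By the triangle inequality, each right-hand side is at most $2K(D+1)$. Cramer's rule then gives an optimal solution $y^*$ with

$$\|y^*\|_\infty\le Y=N(2K)^N(D+1).$$

We use the central-cut ellipsoid method [13, theorem 3.2.1]. It takes a closed convex set $Q$ in a ball of radius $R$ in $\mathbb R^N$, and a routine that either accepts a given point or separates it from $Q$ by a hyperplane. In time polynomial in $N$, $\log R$ and $\log(1/\nu)$, it finds an accepted point or certifies that $Q$ has volume at most $\nu$.

For a threshold $t$ and $0<\eta\le1$, take

$$Q=\{y:\ \|y\|_\infty\le Y+1,\ \ b\cdot y\ge t,\ \ a(\gamma)\cdot y\le\ell_\theta(\gamma)+\eta\ \text{ for all }\gamma\in\mathcal C\}.$$

Given $y$, check the first two conditions directly and then compute $r$ and $\gamma$ as in (3.1). If $r<-2\eta$, the constraint for $\gamma$ is violated and $a(\gamma)$ gives a separating hyperplane. Otherwise accept $y$.

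An accepted point satisfies $a\cdot y\le\ell_\theta+3\eta$ on all of $\mathcal C$. Summing over the at most $2K$ components of a minimizer gives $t\le W(\theta)+6K\eta$. Conversely, if $t\le W(\theta)-\eta$, then $Q$ contains a cube of side $\eta/K$ centred at $y^*$. For $\nu<(\eta/K)^N$, some point must then be accepted.

Bisection on $t\in[0,K(D+1)]$ thus computes $W(\theta)$ in time polynomial in $N$, $K$, $\log D$, the size of $\theta$ and the number of bits required.

### Reading off the surface

It remains to find the vector $w$ of a minimizer. Number the edges, and put $J=4K+2$ and $\delta_j=\tau(4KJ)^{-j}$. Start from $\theta=(\tau,\dots,\tau)$, and carry out the following step for $j=1,\dots,N$.

Let $\mathbf e_j$ be the $j$th coordinate vector. By (2.1), the function $s\mapsto W(\theta+s\mathbf e_j)$ on $[0,J\delta_j]$ is concave and piecewise linear, with integer slopes between $0$ and $2K$. It has at most $2K$ breakpoints, so it is linear across some two consecutive steps of size $\delta_j$.

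Evaluate it at the multiples of $\delta_j$ to accuracy $\delta_j/16$. Find a point $i\delta_j$ and an integer $m_j$ such that the computed increments on both sides of this point are within $\delta_j/8$ of $m_j\delta_j$. Replace $\theta$ by $\theta+i\delta_j\mathbf e_j$, and call the result $\theta^{(j)}$. All of these vectors lie in $[\tau,2\tau]^N$.

The true increments are within $\delta_j/4$ of $m_j\delta_j$. Let $\gamma$ be a candidate whose cost at $\theta^{(j)}$ is within $\delta_j/2$ of the minimum. Then

$$\pm m_j\delta_j-\tfrac14\delta_j\le W(\theta^{(j)}\pm\delta_j\mathbf e_j)-W(\theta^{(j)})\le\tfrac12\delta_j\pm\delta_jw_j(\gamma),$$

and so $w_j(\gamma)=m_j$.

The later steps only increase costs. They raise the cost of a minimizer at $\theta^{(j)}$ by at most $2KJ\delta_{j+1}=\delta_j/2$. A minimizer at $\theta^{(N)}$ is therefore within $\delta_j/2$ of the minimum at every $\theta^{(j)}$, and so it has $w=(m_1,\dots,m_N)$.

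We output the candidate with this vector. By (2.1), its length is at most $\ell_*+\epsilon$. We have used $O(NK)$ evaluations of $W$, each to $O(N\log 2K+\log(1/\epsilon))$ bits. This proves theorem 8. $\square$

## 4 Static and time-dependent bulk geometries

To apply theorem 8, we need a polynomial bound $K$. For a general metric we obtain one by choosing $T$ well. In pure gravity any $T$ will do.

### Static slices with matter

Let $X$ carry a smooth Riemannian metric with strictly convex boundary, as it does when an asymptotically hyperbolic slice is cut off at large radius. Let $\ell$ be the least length in a homotopy class. We make no assumption about the curvature. As in [4], the numerical cost of finding an individual geodesic is kept separate from the combinatorial cost.

**Theorem 10.** *Let $D_X=1+\mathrm{diam}\,X+|\partial X|$. A candidate of length at most $\ell_*+\epsilon$ can be found using $q$ computations of a shortest non-separating arc, followed by $\mathrm{poly}(n,q,\log(D_X/\epsilon))$ length evaluations and other operations.*

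The choice of arcs and the exchange argument below adapt those of [7, 14].

**Proof:** Cut $X$ along a shortest arc that is nonzero in $H_1(X,\partial X;\mathbb Z_2)$, and repeat on the cut surface. Each half of such an arc is a shortest path from its midpoint to the current boundary. Otherwise a shorter path would split it into two shorter arcs, one of them nonzero in homology. The arc is thus simple and non-separating, and its two halves are minimizing geodesics of $X$. After $q$ cuts we have a disk.

The arcs and $\partial X$ form a graph $G$ with one face. Contract a spanning forest of $G$ rooted at $V$, joining boundary vertices to $V$ along the boundary. Triangulate the face to obtain $T$. Every edge of $T$ is homotopic to a walk that uses each edge of $G$ at most four times. In particular, we can take $D=O((q+1)D_X)$.

Realize an RT surface $\tilde A$ by disjoint simple geodesics. We claim that it crosses the interior of a minimizing geodesic $\sigma$ transversally at only $O(N)$ points.

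Let there be $m$ such points. Slit $X$ along a slightly shortened $\sigma$, and mark the two tips of the slit. This cuts $\tilde A$ into pieces, at least $m-n$ of which have both ends on the slit. A piece with ends $x,y$ is strictly longer than the distance $|xy|$ along $\sigma$.

No piece bounds a disk with one side of the slit, because moving an innermost such disk into or out of the region bounded by $\tilde A$ would shorten $\tilde A$. By Euler's formula, the pieces therefore fall into $O(q+1)$ classes of parallel arcs.

Suppose that two pieces are parallel. Choose them adjacent, with ends $x,y$ and $x',y'$. They bound a rectangle whose other sides, $xx'$ and $yy'$, are gaps between consecutive crossings on $\sigma$. Moving this rectangle into or out of the region removes both pieces. If the two gaps coincide, it adds nothing. Otherwise the gaps have disjoint interiors, and it adds length

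$$|xx'|+|yy'|\le|xy|+|x'y'|.$$

In either case $\tilde A$ becomes shorter, a contradiction. Hence $m\le n+O(q+1)$, as claimed.

Pushing $\tilde A$ off the vertices of $G$, and off any segments that it shares with $G$, adds $O(N)$ crossings. Thus $\tilde A$ crosses $G$, and hence each edge of $T$, $O(N^2)$ times. Apply theorem 8 with $K=O(N^3)$. $\square$

### Pure gravity

Now consider a quotient of a subset of $\mathrm{AdS}_3$ by a discrete group of hyperbolic elements of $SL(2,\mathbb R)\times SL(2,\mathbb R)$, as in [3]. Let $V$ lie on a spacelike Cauchy slice of the conformal boundary.

Each interior edge $e$ of $T$ is the diagonal of a quadrilateral. Its four lifted vertices have a cross ratio $z_e^{\rm L}>0$ in the left-moving null coordinate and a cross ratio $z_e^{\rm R}>0$ in the right-moving one. Gluing ideal triangles with shears $\log z_e^{\rm L}$ or $\log z_e^{\rm R}$ gives two hyperbolic surfaces with ideal vertices $V$. By equations (2.14) and (2.15) of [3], the spacelike geodesic in a given homotopy class has regularized length

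$$\ell=\tfrac12(\ell_{\rm L}+\ell_{\rm R}),$$

where $\ell_{\rm L}$ and $\ell_{\rm R}$ are its lengths on these two surfaces. We measure arcs between horocycles of total length 1 at each vertex. Any other cutoff shifts the lengths of all candidates by the same constant.

The HRT surface minimizes $\ell$ among multicurves with $a=b$ [3, section 2.4]. The minimum exists because only finitely many geodesics have length below any given bound. By the proof of proposition 3 with $m=1$, it is attained by a candidate.

**Theorem 11.** *Let $T$, $c$ and rational cross ratios $z^{\rm L}_e,z^{\rm R}_e$ be specified by $B$ bits in total. A candidate whose length is within $\epsilon$ of the HRT length can be computed deterministically with $\mathrm{poly}(B,\log(1/\epsilon))$ bit operations.*

**Proof:** The horocyclic lengths of consecutive corners at a vertex have ratio $z_e^{\pm1}$, and they sum to 1. They are therefore rational and at least $2^{-O(B)}$. By (A.1), an edge with adjacent corner lengths $h,h'$ has length $-\log hh'$. We can thus take $D=O(B)$.

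To implement the oracle, develop a corridor into the upper half-plane by rational Möbius maps. For an arc, $e^{\ell_{\rm L}}$ is rational. For a closed curve, it is the ratio of the eigenvalues of a rational matrix. All of these numbers have polynomial size, and the same holds for $\ell_{\rm R}$.

It remains to bound $K$. A minimal candidate $\tilde A$ has no parallel components, since an adjacent pair could be deleted. On either hyperbolic surface it is therefore realized by disjoint simple geodesics, and no two of their lifts share an endpoint. They cross each edge $e$ in the same order on both surfaces.

*The crossings lie in a bounded part of $e$.* Place one end of $e$ at infinity in the upper half-plane, with its horocycle at height 1. The universal cover lies in a vertical strip of width 1, so a geodesic that crosses $e$ stays below height 1. The same holds at the other end. All crossings thus lie in a segment of length $\ell_{\rm L}(e)$ on the left surface, and in one of length $\ell_{\rm R}(e)$ on the right surface.

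*Consecutive crossings cannot be close on both surfaces.* Let $x,x'$ be consecutive crossings, at distance $\delta$ on one of the surfaces. Cutting $\tilde A$ at these points and reconnecting it along $xx'$ gives another candidate, once contractible components are discarded. We show that this lowers the length on that surface if $\delta$ is below an absolute constant $\delta_0$.

Let $\alpha,\alpha'$ be the lifts through the ends of a lift of $xx'$. Let $I,I'$ be their segments of length 1 centred at these ends. The lifts are disjoint, so as $\delta\to0$ they converge to a common geodesic. They have opposite directions, because $xx'$ lies on the same side of both. These statements are uniform, since the hyperbolic plane is homogeneous.

For small $\delta$, the segments $I,I'$ project to disjoint embedded segments. There are two possibilities to exclude.

- A nontrivial deck transformation takes a point of $I$ into $I$. It then translates $\alpha$ by at most 1. The orthogonal projection of $\alpha'$ onto $\alpha$ is a bounded interval, which is longer than 1 for small $\delta$. Hence $\alpha'$ crosses its own translate, which is impossible. The same applies to $I'$.
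- A deck transformation takes a point of $I$ into $I'$. It then maps $\alpha$ to $\alpha'$, respecting their directions. For small $\delta$ it is close to a half-turn and is therefore elliptic, which is also impossible.

We may thus delete $I$ and $I'$ and join their nearby ends. This represents the reconnected candidate and lowers the length by $2-o(1)$.

By minimality, every gap between consecutive crossings has length at least $\delta_0$ on at least one of the two surfaces. Each edge is therefore crossed at most $1+2D/\delta_0$ times. Moving the ends of the arcs onto the terminal edges adds $O(N)$ crossings in total. Apply theorem 8 with $K=O(ND)=O(B^2)$. $\square$

## 5 Conclusion

Bulk topology is not a source of exponential complexity for holographic entanglement entropy in three dimensions. The number of competing geodesics can be exponential in $q$. For any trial assignment of fluxes, however, the quadrangle inequality leaves only polynomially many that need to be examined, and this is enough to solve the bit thread program to high precision.

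We have not tried to optimize the degree of the polynomial, which is large. For $q=0$ the matching algorithm of [5] remains much faster. It would be useful to replace the ellipsoid method by a combinatorial procedure whose number of steps does not depend on $\epsilon$.

Theorem 8 uses nothing about the bulk beyond (H1)–(H3) and a crossing bound. It would therefore cover time-dependent spacetimes with matter if these properties were established for their extremal curves, which we have not done. Non-orientable slices also require a further argument.

## A Admissibility of geodesic lengths

Conditions (H1)–(H3) are preserved by positive linear combinations, so it suffices to treat one metric at a time.

**Conditions (H1) and (H2) for a compact Riemannian surface.** Here $\ell(p,p')$ is the distance in $\tilde X$. A path from $p_1$ to $p_3$ must meet a path from $p_2$ to $p_4$, and reconnecting them at a common point gives (H1).

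Following a closed curve $\gamma$ around $j$ times gives $\ell(p,g^jp')\le j\ell(\gamma)+O(1)$. Conversely, a path from $p$ to $g^jp'$ closes up, at bounded cost, to a loop in the class $\gamma^j$. On an orientable surface $\ell(\gamma^j)=j\ell(\gamma)$ for every Riemannian metric [12, section 4]. This gives (H2).

**Conditions (H1) and (H2) for a hyperbolic surface with ideal vertices.** Write $\ell(p_i,p_j)=2\log\lambda_{ij}$ for distinct vertices. Penner's identities [15] are

$$\lambda_{13}\lambda_{24}=\lambda_{12}\lambda_{34}+\lambda_{14}\lambda_{23},\qquad h_1=\frac{\lambda_{23}}{\lambda_{12}\lambda_{13}}. \tag{A.1}$$

In the first, the four vertices are in cyclic order. In the second, $h_1$ is the length of the horocycle at $p_1$ between the geodesics to $p_2$ and $p_3$.

The first identity gives (H1) for distinct vertices. If the total horocycle length at each vertex is at most 1, the second gives the triangle inequality. This covers the cases with coincident vertices. Condition (H2) holds because the limit is the translation length of $g$, whose fixed points are not vertices.

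**Condition (H3).** For closed curves this is shown in [12]. The following version of the argument includes arcs.

Let $\alpha,\beta$ be the two lifts through an essential double point of a drawing in which they meet only there. This is the case for the geodesic drawings used in proposition 3. Parametrize arcs by $[0,1]$ and closed curves with period 1. The ends of $\alpha$ and $\beta$ are linked, so in any drawing in general position the signed number of solutions of $\alpha(s)=\beta(t)$ is $\pm1$. If the lifts belong to different components, smoothing at any solution gives the same homotopy class.

Suppose that they belong to the same component. Deck transformations act freely, so no solution has $s=t$ for an arc, or $s-t\in\mathbb Z$ for a closed curve. These lines divide the parameter domain into pieces. The signed count in each piece is invariant under homotopy, and the class of the smoothed multicurve depends only on the piece. A piece with nonzero count therefore contains a solution in every drawing.

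Starting from an arbitrary drawing, the double point that is essential in the sense of section 2 is taken in this piece. Every drawing of the multicurve thus has a double point whose smoothing lies in the required class. Apply this to a drawing whose length is arbitrarily close to $\ell$. Smoothing preserves the length of that drawing, which proves (H3) for $\ell$. Applying it to a drawing with the fewest crossings of an edge $e$ proves (H3) for $w_e$.

## References

[1] S. Ryu and T. Takayanagi, *Holographic derivation of entanglement entropy from AdS/CFT*, hep-th/0603001.

[2] V. E. Hubeny, M. Rangamani and T. Takayanagi, *A covariant holographic entanglement entropy proposal*, arXiv:0705.0016.

[3] H. Maxfield, *Entanglement entropy in three dimensional gravity*, arXiv:1412.0687.

[4] N. Bao and A. Chatwin-Davies, *The complexity of identifying Ryu-Takayanagi surfaces in AdS₃/CFT₂*, arXiv:1609.01727.

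[5] S. R. Buss and P. N. Yianilos, *Linear and O(n log n) time minimum-cost matching algorithms for quasi-convex tours*, SIAM J. Comput. 27 (1998) 170.

[6] B. Grado-White, G. Grimaldi, M. Headrick and V. E. Hubeny, *Testing holographic entropy inequalities in 2+1 dimensions*, arXiv:2407.07165.

[7] E. W. Chambers, J. Erickson, K. Fox and A. Nayyeri, *Minimum cuts in surface graphs*, arXiv:1910.04278.

[8] M. Freedman and M. Headrick, *Bit threads and holographic entanglement*, arXiv:1604.00354.

[9] E. W. Chambers, J. Erickson and A. Nayyeri, *Homology flows, cohomology cuts*, SIAM J. Comput. 41 (2012) 1605.

[10] J. Chen and Y. Han, *Shortest paths on a polyhedron, part I: computing shortest paths*, Int. J. Comput. Geom. Appl. 6 (1996) 127.

[11] D. M. Mount, *The number of shortest paths on the surface of a polyhedron*, SIAM J. Comput. 19 (1990) 593.

[12] D. Martínez-Granado and D. P. Thurston, *From curves to currents*, arXiv:2004.01550.

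[13] M. Grötschel, L. Lovász and A. Schrijver, *Geometric Algorithms and Combinatorial Optimization*, Springer (1988).

[14] J. Erickson and K. Whittlesey, *Greedy optimal homotopy and homology generators*, Proc. 16th ACM-SIAM Symposium on Discrete Algorithms (2005) 1038.

[15] R. C. Penner, *The decorated Teichmüller space of punctured surfaces*, Commun. Math. Phys. 113 (1987) 299.
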